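\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\def\irr#1{{\rm Irr}(#1)}
\def\cd#1{{\rm cd}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\SL#1{{\rm SL}_{2}(#1)}
\def\PSL#1{{\rm PSL}_{2}(#1)}
\def\V#1{{\rm V}(#1)}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Degree graphs with a cut-vertex]{Character degree graphs with a cut-vertex: a short proof for ${\rm PSL}_2(q)$, $q$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

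\begin{abstract}
The \emph{character degree graph} $\Delta(G)$ of a finite group $G$ has as vertices the primes that divide an irreducible character degree of $G$, two primes being joined when their product divides such a degree. Dolfi, Pacifici and Sanus determined the groups with a composition factor $\PSL q$, $q>5$ odd, for which $\Delta(G)$ is connected and has a cut-vertex. We give a short proof of their theorem. It needs no machine computation, no results on regular orbits, and none of the earlier classifications of degree graphs that are disconnected or have a cut-vertex.
\end{abstract}

\maketitle

\section{Introduction}

The prime factorizations of the numbers in $\cd G$, the set of irreducible character degrees of a finite group $G$, carry much information about $G$. Part of it is recorded by the \emph{degree graph} $\Delta(G)$. Its vertex set $\V G$ is the set of primes occurring in these factorizations, and two primes are adjacent when they occur in the same one. The survey \cite{Le} gives an account of the subject.

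Lewis and White \cite{LW} described the non-solvable groups for which $\Delta(G)$ is disconnected. The next case is that of a connected graph with a \emph{cut-vertex}, that is, a vertex $p$ such that the graph $\Delta(G)-p$ obtained by deleting $p$ is disconnected. For non-solvable groups this was settled by Dolfi, Pacifici, Sanus and Sotomayor in the series \cite{DPSS,DPS2,DPS3}. Our purpose is to give a simpler proof of the main result of \cite{DPS2}, which is stated below. In it, $\pi(X)$ is the set of primes dividing the order of a group $X$, and the \emph{natural module} for $\SL q$, where $q$ is a power of the prime $t$, is $\F_q^2$ regarded as a module over $\F_t$.

\begin{Main}[Dolfi, Pacifici, Sanus]
Let $G$ be a finite group with solvable radical $R$ and solvable residual $K$, and let $p$ be a prime. Suppose that $S=\PSL q$ is a composition factor of $G$, where $q=t^a>5$ and $t$ is an odd prime. Then $\Delta(G)$ is connected with cut-vertex $p$ if and only if $G/R$ is almost simple with socle $S$,
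\[\V G=\pi(G/R)\cup\{p\},\qquad t\nmid |G:KR|,\qquad p\neq t,\]
and we are in one of the following cases.
\begin{enumeratei}
\item $K\cong\PSL q$ or $K\cong\SL q$, and $\V{G/K}=\{p\}$.
\item $G$ has a minimal normal subgroup $L\leq K$ which is the natural module for $K/L\cong\SL q$, and $\V{G/K}=\{p\}$.
\item $q=13$, $p=2$, $G$ has a minimal normal subgroup $L\leq K$ which is one of the two irreducible modules of dimension $6$ over $\F_3$ for $K/L\cong\SL{13}$, and $\V{G/K}\subseteq\{2\}$.
\end{enumeratei}
When these conditions hold, $p$ is adjacent to every other vertex and is the only cut-vertex. It is the only neighbour of $t$ in cases {\rm(a)} and {\rm(b)}, but not in case {\rm(c)}.
\end{Main}

The difficult part is the determination of $K$. The proof in \cite{DPS2}, the only one we know of, rests on orbit theorems for $\SL q$ obtained from Brauer characters, from results on regular orbits and from computations in GAP. It then runs through a long case analysis, depending on $p$ and on the factorizations of $q\pm1$.

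We keep the general plan of \cite{DPS2}: inertia subgroups are located in Dickson's list, and a module is covered by fixed-point subgroups, whose elements are counted. Such counts also occur in the earlier papers \cite{C} and \cite{ACDPS}, and the action of a Frobenius complement is exploited in \cite[Lemma~3.3]{ACDPS} much as it is here. Three changes shorten the argument.

First, we fix one connected component, not containing $t$, of the graph that remains on $\pi(S)-\{p\}$. A single lemma then describes the inertia subgroups for all $p$ and $q$ (Lemma~\ref{inertia}). Secondly, we count only in those modules that occur in a group with such a graph, and we do not assume them irreducible. In characteristic $t$ the count reduces to a congruence (Theorem~\ref{defining}). In the other characteristics it gives an inequality that can be solved by hand, with the help of Taussky's theorem on $2$-groups (Theorem~\ref{cross}). Thirdly, a non-abelian $L$ is excluded by finding one non-linear character of $L$ fixed by a Sylow $t$-subgroup (Theorem~\ref{residual}). The passage from $K$ to $G$ in Section~5 is a streamlined version of the one in \cite{DPS2}.

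No result of \cite{DPSS,DPS2,DPS3,LW} is used. In particular, we prove that $G/R$ is almost simple, a fact that \cite{DPS2} takes from \cite{DPSS}. Besides standard material we quote only a theorem of Lewis and McVey (Theorem~\ref{LM}), and only for that step. All groups below are finite.

\section{Preliminaries}

We use Clifford theory, Gallagher's theorem and character triples as in \cite{Is}. We also use the It\^o--Michler theorem: a prime $r$ lies outside $\V G$ if and only if $G$ has an abelian normal Sylow $r$-subgroup. The degree graph of a subnormal subgroup or of a quotient of $G$ is a subgraph of $\Delta(G)$. The set of primes dividing an integer $n$ is $\pi(n)$.

Throughout, $q=t^a>5$ is odd, $S=\PSL q$, $T$ is a Sylow $t$-subgroup of $S$, and $B=\norm ST$. For $\eps=\pm1$, let $\pi_\eps$ be the set of \emph{odd} primes dividing $q+\eps$. If $\pi_+$ is empty, then $q\equiv3\pmod 4$, so $a$ and $(q+1)/(t+1)$ are odd; hence $q$ is a prime, and $\pi_-\neq\emptyset$. In particular, $q^2-1$ always has at least two prime divisors. We identify a subgroup of odd order of $S$ with its lift of odd order in $\SL q$.

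\begin{rem}\label{subgroups}
The following facts are in \cite[II.8]{Hu}. We count the four-group among the dihedral groups.
\begin{enumeratei}
\item $B$ has index $q+1$, and it is a Frobenius group with elementary abelian kernel $T$ and cyclic complement of order $(q-1)/2$. Distinct conjugates of $T$ intersect trivially, and every proper subgroup of $S$ containing $T$ lies in $B$.
\item $S$ has one conjugacy class of cyclic Hall $\pi_\eps$-subgroups. We choose representatives $Q_\eps$ with $Q_-\leq B$. If $Q_\eps\neq1$, its normalizer is dihedral of order $q+\eps$, so it has $q(q-\eps)/2$ conjugates. If $Q_-\neq 1$, it fixes exactly two points of the projective line; thus it normalizes exactly two conjugates of $T$, and $\norm S{Q_-}$ interchanges them. The Sylow $2$-subgroups of $S$ are dihedral, and those of $\SL q$ are generalized quaternion.
\item (Dickson.) A solvable subgroup of $S$ lies in a conjugate of $B$, or in a dihedral group of order $q\pm1$, or is isomorphic to $A_4$ or $S_4$. A non-solvable subgroup is isomorphic to $A_5\cong\PSL5$, or to $\PSL{q_0}$ or ${\rm PGL}_2(q_0)$ for a power $q_0\geq5$ of $t$. An abelian $t'$-subgroup is a four-group or is cyclic of order dividing one of $(q\pm1)/2$.
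\end{enumeratei}
\end{rem}

\begin{rem}\label{reps}
We need the following facts on representations.
\begin{enumeratei}
\item (\cite{Bo}.) The degrees of $\SL q$ are $1$, $q$, $q\pm1$ and $(q\pm1)/2$. Both $q+1$ and $q-1$ are degrees of $S$. Both are also degrees of faithful irreducible characters of $\SL q$, and this last statement holds for $q=5$ too. The only irreducible character of degree $q$ is the Steinberg character. It extends to ${\rm Aut}(S)$, since that group acts on the projective line.
\item (\cite[V.25.7]{Hu}, \cite{At}.) For $q_0\geq5$ odd, the Schur multipliers of $\PSL{q_0}$ and $\SL{q_0}$ have orders $2$ and $1$, except that the orders are $6$ and $3$ when $q_0=9$. The triple cover $3.A_6$ of $\PSL9$ has faithful irreducible characters of degrees $6$ and $15$.
\item (\cite[Chapter~10]{Bo}, \cite[\S13]{St}.) If $V$ is an irreducible module for $\SL q$ over $\F_t$ with endomorphism field $E$, then $\dim_E\cent VT=1$. If $\dim_EV=2$, then $V$ is the natural module, which is self-dual.
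\item (\cite{JLPW}.) The group $\SL{13}$ has exactly two irreducible modules of dimension $6$ over $\F_3$, and both are faithful.
\end{enumeratei}
\end{rem}

\begin{lemma}\label{eigen}
Let $\SL q$ act non-trivially on an abelian $\ell$-group $V$, where $\ell\neq t$ is a prime, and set $W=[V,T]$. Then there is a power $b>1$ of $\ell$ such that
\[|W|=b^{(q-1)/2}\equiv1\pmod t.\]
Moreover, $1<|\cent W{Q_-}|\leq|W|^{1/|Q_-|}$.
\end{lemma}

\begin{proof}
We have $W\neq1$ because the conjugates of $T$ generate $\SL q$, and $|W|\equiv1\pmod t$ because $\cent WT=1$. Consider a layer $W^{\ell^i}/W^{\ell^{i+1}}$, of dimension $d$ say. After extension of scalars, it is a direct sum of eigenspaces for non-principal linear characters of $T$. The group $B/T$ permutes these characters semiregularly. So $(q-1)/2$ divides $d$, and the fixed space of $Q_-$ has dimension $d/|Q_-|$. The lemma follows, since the last non-trivial layer is a subgroup of $W$.
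\end{proof}

The next fact is well known; see \cite{W} for much more precise information.

\begin{lemma}\label{field}
For $\eps=\pm1$ there is $\psi_\eps\in\irr S$ of degree $q+\eps$ whose stabilizer in ${\rm Out}(S)$ is a $2$-group.
\end{lemma}

\begin{proof}
The irreducible characters of $S$ of degree $q+\eps$ are labelled by the pairs $\{\alpha,\alpha^{-1}\}$, where $\alpha\neq\alpha^{-1}$ is a linear character of a cyclic group of order $(q-\eps)/2$. Let $\psi_\eps$ correspond to a faithful $\alpha$. A subgroup of odd order $k>1$ of ${\rm Out}(S)$ is generated by the field automorphism $x\mapsto x^{q_0}$, where $q=q_0^k$, and this raises the labels to the power $q_0$. If it fixed $\psi_\eps$, then $(q-\eps)/2$ would divide $q_0+1$ or $q_0-1$. This is impossible, as $q\geq q_0^3$.
\end{proof}

Now let $Y\trianglelefteq X$, with $X/Y$ isomorphic to $S$ or to $\SL q$. Let $\theta\in\irr Y$ have inertia subgroup $I$. We write
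\begin{itemize}
\item $H_\theta$ for the image of $I/Y$ in $S$;
\item $\delta(\theta)$ for the set of primes dividing at least one of the ratios $\chi(1)/\theta(1)$, where $\chi\in\irr{X\mid\theta}$;
\item $e(\theta)$ for the order of the class in ${\rm H}^2(I/Y,\mathbb C^\times)$ associated with $\theta$.
\end{itemize}
By Clifford theory and \cite[Chapter~11]{Is}, \emph{every} ratio $\chi(1)/\theta(1)$ is divisible by $|S:H_\theta|$ and by $e(\theta)$, and $e(\theta)=1$ if and only if $\theta$ extends to $I$. A prime $\ell$ divides $e(\theta)$ if and only if $\theta$ does not extend to the preimage of a Sylow $\ell$-subgroup of $I/Y$. In that case the Sylow $\ell$-subgroups of $I/Y$ are not cyclic, so neither are those of $H_\theta$, and $\ell\in\{2,t\}$. If $\theta$ is linear, then $e(\theta)$ divides the order of $\theta$.

Part (e) of the following lemma is also a consequence of \cite[Lemma~4.2]{TV}.

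\begin{lemma}\label{delta}
With this notation, the following hold.
\begin{enumeratei}
\item If $e(\theta)=1$ and $r$ is a prime outside $\delta(\theta)$, then a Sylow $r$-subgroup of $S$ is an abelian normal subgroup of $H_\theta$.
\item If $6\nmid e(\theta)$ and $H_\theta'\cong\PSL{q_0}$ with $q_0\geq5$ odd, then $\pi(q_0^2-1)\subseteq\delta(\theta)$.
\item If $e(\theta)=1$ and $T\leq H_\theta\leq B$, then $\pi_-\subseteq\delta(\theta)$.
\item If $6\nmid e(\theta)$ and $T\leq H_\theta$, then $\delta(\theta)$ contains two prime divisors of $q^2-1$.
\item In all cases, $|\delta(\theta)|\geq2$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Part (a) follows from the Gallagher and It\^o--Michler theorems. It implies (c), because $T$ is its own centralizer in $B$.

For (b), let $J/Y$ be the solvable residual of $I/Y$, which is $\PSL{q_0}$ or $\SL{q_0}$. Each ratio $\psi(1)/\theta(1)$ with $\psi\in\irr{J\mid\theta}$ divides a ratio for $X$. The class of $\theta$ restricts to a class of order $1$, $2$ or $3$ on $J/Y$. Accordingly, the ratios for $J$ include all the degrees of $\PSL{q_0}$, or they include $q_0\pm1$, or $q_0=9$ and they include $6$ and $15$. This proves (b).

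In (d) we may assume $H_\theta\leq B$, by (b). Then $\pi(q+1)\subseteq\delta(\theta)$, and we are done unless $\pi_+=\emptyset$. In that case $q$ is a prime, so all Sylow subgroups of $B$ are cyclic and (c) applies.

In (e) we may assume that $6\nmid e(\theta)$ and, by (d), that $t$ divides $|S:H_\theta|$. Suppose $\delta(\theta)=\{t\}$. Then $H_\theta$ is solvable by (b), and its order is a multiple of $(q^2-1)/2$. Dickson's list leaves only $H_\theta\cong S_4$ and $q=7$. Now $e(\theta)=1$, and (a) fails for $r=2$.
\end{proof}

We close the section with the reduction to an almost simple quotient. The following theorem of Lewis and McVey \cite{LMc} is quoted in the form given in \cite[Proposition~2.6(c)]{ACDPS}.

\begin{theorem}\label{LM}
If a minimal normal subgroup $M$ of a group $G$ is neither abelian nor simple, then $\Delta(G/\cent GM)$ is a complete graph.
\end{theorem}

By the It\^o--Michler theorem, the vertex set of this graph is $\pi(G/\cent GM)$.

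\begin{proposition}\label{reduction}
Let $G$ have solvable radical $R$ and a composition factor $S$, and let $p$ be a prime such that $\Delta(G)-p$ is disconnected. Then every component of $\Delta(G)-p$ meets $\pi(S)$, and $G/R$ is almost simple with socle $S$.
\end{proposition}

\begin{proof}
Let $Y$ be the centralizer of a chief factor of $G$ isomorphic to $S^k$, so that $G/Y$ has socle $S^k$. For the first claim, it suffices to show that each $r\in\V G-\pi(S)$ has two neighbours in $\pi(S)$. If $r$ divides $|G/Y|$, this follows from Theorem~\ref{LM} when $k>1$. When $k=1$, it follows from Lemma~\ref{field}, since $r(q+\eps)$ divides the degree of every irreducible character of $G/Y$ lying over $\psi_\eps$. If $r$ does not divide $|G/Y|$, then it divides $\theta(1)$ for some $\theta\in\irr Y$, and we apply Lemma~\ref{delta}(e) to a subnormal subgroup $X/Y\cong S$ of $G/Y$.

Thus $\pi(S)-\{p\}$ does not lie in a single component. Let $M_1,\dots,M_j$ be the minimal normal subgroups of $\overline G=G/R$. Their centralizers intersect trivially, so we may assume that $S$ is a composition factor of $\overline G/\cent{\overline G}{M_1}$. The graph of this group is not complete, so $M_1$ is simple. Since simple groups have solvable outer automorphism groups, $M_1\cong S$. If $j>1$, any prime in $\pi(M_2)-\{p\}$ would be adjacent in $\Delta(M_1\times M_2)$ to all other primes in $\pi(S)$. Hence $j=1$.
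\end{proof}

\section{Two orbit theorems}

In this section and the next we work under the following assumption.

\begin{hyp}\label{H}
$K$ is a perfect group with a solvable normal subgroup $N$ such that $K/N\cong S$, and $p$ is a prime such that the subgraph $\Delta_0$ of $\Delta(K)$ induced on $\pi(S)-\{p\}$ is disconnected.
\end{hyp}

Since $q+1$ and $q-1$ are degrees of $S$, we have $p\neq t$. Fix the vertex set $\sigma$ of a component of $\Delta_0$ that does not contain $t$. Then
\begin{equation}\label{sigma}
\sigma=\pi(q^2-1)-\{p\}\ \text{ if }p\neq2,\qquad \sigma\in\{\pi_+,\ \pi_-,\ \pi_+\cup\pi_-\}\ \text{ if }p=2.
\end{equation}

Set $L=[N,K]$, so that $K/L$ is a perfect central extension of $S$. The group $3.A_6$ has degrees $6$, $10$ and $15$, so it is not a quotient of $K$. Hence $K/L$ is $S$ or $\SL q$, and the notation of Lemma~\ref{delta} applies to every $\theta\in\irr L$, with $X=K$ and $Y=L$. The hypothesis will be used through the following observation.
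\begin{equation}\label{key}
\begin{minipage}{0.85\textwidth}
\emph{If a vertex $r$ of $\Delta_0$ divides $\theta(1)\,|S:H_\theta|$, then $\delta(\theta)-\{p\}$ lies in the component of $\Delta_0$ containing $r$.}
\end{minipage}
\end{equation}

As $K$ is perfect, the three subgroups lemma gives $[L,K]=L$. So a linear character $\lambda\neq1$ of $L$ is not $K$-invariant, and $H_\lambda\neq S$. In particular, $\lambda$ is fixed by at most one conjugate of $T$. We first describe the characters that are fixed by none.

\begin{lemma}\label{inertia}
Let $\lambda$ be a linear character of $L$ whose order is a power of a prime $\ell$, and suppose that no conjugate of $T$ fixes $\lambda$. Then $p=2$, $\sigma=\pi_\eps$ for a sign $\eps$, and $H_\lambda$ contains a conjugate $Q$ of $Q_\eps$. Moreover $Q\trianglelefteq H_\lambda$, unless $\ell=2$, $e(\lambda)>1$, and $(H_\lambda,|Q|)$ is one of $(A_4,3)$, $(S_4,3)$, $(A_5,5)$.
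\end{lemma}

\begin{proof}
Write $H=H_\lambda$. Since $t$ divides $|S:H|$, we have $\sigma\cap\delta(\lambda)=\emptyset$ by \eqref{key}. We claim that $H$ has an abelian Hall $\sigma$-subgroup $Q$, which is normal apart from the listed exceptions. If $e(\lambda)=1$, this is Lemma~\ref{delta}(a). Otherwise $e(\lambda)$ is a power of $\ell$, we have $\ell\in\delta(\lambda)\cap\{2,t\}$, and the Sylow $\ell$-subgroups of $H$ are not cyclic. We go through Dickson's list.

If $H$ is non-solvable, Lemma~\ref{delta}(b) forces $H\cong A_5$ and $\sigma=\{5\}$, and then $\ell=2$. If $H$ is solvable and $\ell=2$, then $2\notin\sigma$ and $H$ is dihedral, $A_4$ or $S_4$. The claim holds in both cases. If $H$ is solvable and $\ell=t$, we may assume that $H\leq B$ and $t^2\leq|H\cap T|<q$. Then $a\geq3$, so by Zsigmondy's theorem some $r\in\pi_-$ does not divide $|H\cap T|-1$. As $B$ is a Frobenius group, $r$ does not divide $|H|$. Thus $\delta(\lambda)$ contains $\pi(q+1)\cup\{r\}$, which meets $\sigma$ by \eqref{sigma}. This contradiction proves the claim.

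No prime in $\sigma$ divides $|S:H|$, so $Q$ is an abelian Hall $\sigma$-subgroup of $S$. If $p\neq2$, then $2\in\sigma$, so $Q$ is a four-group and $(q^2-1)/4$ is twice a power of $p$. This is impossible, because its factors $(q\pm1)/2$ are coprime and larger than $2$. So $p=2$, $Q$ is cyclic, and $\sigma=\pi_\eps$ for some $\eps$.
\end{proof}

For the rest of this section, $V\neq1$ is a $K$-invariant $\ell$-subgroup of $\irr{L/L'}$, where $\ell$ is a prime, and $w=|\cent VT|$. We regard $V$ as a module for $\SL q$; the action is non-trivial, so $w<|V|$.

If Lemma~\ref{inertia} applies to some element of $V$, let $\eps$ be the sign with $\sigma=\pi_\eps$, and write $Q=Q_\eps$. If it applies to none, then the $q+1$ conjugates of $\cent VT$ partition $V$, whence
\begin{equation}\label{spread}
|V|-w=q(w-1).
\end{equation}

The count in the next proof is that of \cite[Section~3]{DPS2}, but we only need it modulo $tq$.

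\begin{theorem}\label{defining}
If $\ell=t$, then $K/L\cong\SL q$ and $V$ is the natural module.
\end{theorem}

\begin{proof}
If \eqref{spread} holds, comparing $t$-parts gives $w=q$, and so $|V|=q^2$.

Suppose it does not hold. Let $x>0$ be the number of elements of $\cent VQ$ fixed by no conjugate of $T$. By Lemma~\ref{inertia}, every element of $V$ fixed by no conjugate of $T$ is fixed by exactly one conjugate of $Q$. Therefore
\[|V|-w=q(w-1)+\frac{q(q-\eps)}2\,x.\]
The $t$-part of the left side is $w$, so $q$ divides $w$ and $tq$ divides $|V|$. Dividing by $q$ and reducing modulo $t$, we get $\eps x\equiv2(w/q-1)$. Hence
\begin{equation}\label{cong}
\eps x\equiv0\ \text{ or }\ \eps x\equiv-2\pmod t.
\end{equation}

Let $m=|\cent VQ|$, which is a multiple of $t$ because $x>0$. If a non-trivial element of $\cent VQ$ is fixed by a conjugate of $T$, then $Q$ normalizes that conjugate. So $x=m-1$ if $\eps=1$, and $x=m-1-2(g-1)$ if $\eps=-1$, where $g=|\cent V{TQ}|$. Thus $\eps x\equiv-1\pmod t$, except that $\eps x\equiv1$ when $\eps=-1$ and $g=1$. By \eqref{cong} we must have $\eps=-1$, $g=1$ and $t=3$. Then $q$ is not a prime, so $\pi_+\neq\emptyset$. Take $1\neq\lambda\in\cent VT$. As $T\leq H_\lambda\leq B$ and $Q\not\leq H_\lambda$, the index $|S:H_\lambda|$ is divisible by $q+1$ and by a prime in $\pi_-=\sigma$. This contradicts \eqref{key}.

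So $w=q$ and $|V|=q^2$. The same holds for every non-trivial $K$-invariant subgroup of $V$, hence $V$ is irreducible. Now Remark~\ref{reps}(c) applies.
\end{proof}

\begin{theorem}\label{cross}
If $\ell\neq t$, then $q=13$, $p=2$, $\sigma=\{3\}$, and $V$ is an irreducible module of order $3^6$ for $K/L\cong\SL{13}$.
\end{theorem}

\begin{proof}
Equation \eqref{spread} cannot hold: it forces $w>1$, and then $\ell$ divides only its left side. So $p=2$ and $\sigma=\pi_\eps$. By Lemma~\ref{inertia}, $V$ is covered by the conjugates of $\cent VT$ and of $\cent VQ$, and their total number is at most
\[s=(q+1)+\frac{q(q+1)}2=\frac{(q+1)(q+2)}2.\]
Let $W$ and $b$ be as in Lemma~\ref{eigen}. We begin with three observations.

\smallskip
{\bf(i)} \emph{If $\pi_+$ and $\pi_-$ are both non-empty, then $w=1$.}

For $1\neq\lambda\in\cent VT$ we have $T\leq H_\lambda\leq B$, and $e(\lambda)=1$ because $B$ has cyclic Sylow $\ell$-subgroups. By Lemma~\ref{delta}(c) and \eqref{key}, $\pi_+$ and $\pi_-$ would lie in the same component of $\Delta_0$.

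\smallskip
{\bf(ii)} \emph{If $\ell=2$, then $4$ divides $q+\eps$.}

Write $V=\irr{L/U}$, and let $P/U$ be a Sylow $2$-subgroup of $K/U$. The group $P/L$ is dihedral or generalized quaternion. If $L\leq P'U$, then the derived subgroup of $P/U$ has index $4$. By Taussky's theorem \cite[III.11.9]{Hu}, $P/U$ is then dihedral, semidihedral or generalized quaternion, so its derived subgroup is cyclic. But then $V$ is cyclic and the perfect group $K$ centralizes it, which is false.

Hence some $\lambda\neq1$ in $V$ extends to $P$. Then $e(\lambda)=1$ and $H_\lambda$ contains a four-group, so $H_\lambda$ lies in no conjugate of $B$. By Lemma~\ref{inertia} it normalizes a conjugate of $Q$, and so its order divides $q+\eps$.

\smallskip
{\bf(iii)} \emph{Either $q$ is a prime or $q\geq81$.}

If $T$ is not cyclic, some $u\neq1$ in $T$ fixes some $\lambda\neq1$ in $W$. A conjugate of $T$ lying in $H_\lambda$ would be normal in $H_\lambda$, so it would contain $u$ and be equal to $T$; but $\cent WT=1$. So Lemma~\ref{inertia} applies to $\lambda$. As $t$ divides $|H_\lambda|$, the only possibility is $H_\lambda\cong A_5$, $|Q|=5$, $t=3$ and $\ell=2$. By (ii), $20$ divides $3^a+\eps$, whence $a\geq4$.

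\smallskip
Suppose now that $\eps=1$. If $\pi_-\neq\emptyset$, use Lemma~\ref{eigen} to choose $1\neq\lambda\in\cent W{Q_-}$. By (i), Lemma~\ref{inertia} applies to $\lambda$, and it leaves only $H_\lambda\cong A_5$, $|Q_+|=5$, $|Q_-|=3$ and $\ell=2$. By (ii) the number $(q-1)/2$ is odd, so it equals $3$; but then $5\nmid q+1$. Hence $q-1$ is a power of $2$. By (ii) and (iii), $\ell$ is odd and $q\geq17$. Since $Q$ lies in no conjugate of $B$, Lemma~\ref{inertia} shows that two distinct conjugates of $Q$ have no common non-trivial fixed point in $V$. The same is true for $T$. So $\cent VQ$ and $\cent VT$ have order at most $|V|^{1/2}$, and the covering gives
\[b^{(q-1)/4}\leq|V|^{1/2}\leq s.\]
As $3^{(q-1)/4}>s$ for $q\geq33$, we get $q=17$ and $b=3$. But $3^8\equiv-1\pmod{17}$, contrary to Lemma~\ref{eigen}.

Therefore $\eps=-1$. Put $c=|Q|\geq3$. Since $Q$ preserves the decomposition $V=\cent VT\times W$, Lemma~\ref{eigen} shows that each subgroup in the covering has order at most $w|W|^{1/c}$. As $|V|=w|W|$, we obtain
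\begin{equation}\label{ineq}
b^{(q-1)/3}\leq b^{(q-1)(c-1)/2c}=|W|^{1-1/c}\leq s.
\end{equation}
For $q\geq29$ we have $2^{(q-1)/3}>s$. In view of (iii) and of $\pi_-\neq\emptyset$, this leaves $q=7,11,13,19,23$, for which the last inequality in \eqref{ineq} reads
\[b^2\leq36,\qquad b^4\leq78,\qquad b^4\leq105,\qquad b^8\leq210,\qquad b^{10}\leq300\]
respectively. By (ii), $b$ is odd unless $q=13$. So $(q,b)$ is one of $(7,3)$, $(7,5)$, $(13,2)$, $(13,3)$, and only the last satisfies $b^{(q-1)/2}\equiv1\pmod q$. By (i), $|V|=|W|=3^6$. The same holds for every non-trivial $K$-invariant subgroup of $V$, so $V$ is irreducible. It is faithful for $\SL{13}$ by Remark~\ref{reps}(d).
\end{proof}

\section{The structure of the solvable residual}

The two orbit theorems identify $L/L'$, and it remains to see that $L$ is abelian.

\begin{theorem}\label{residual}
Assume Hypothesis~\ref{H}, and let $L=[N,K]$. Then $p\neq t$, and one of the following holds.
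\begin{enumeratei}
\item $L=1$, and $K\cong\PSL q$ or $K\cong\SL q$.
\item $L$ is the natural module for $K/L\cong\SL q$.
\item $q=13$, $p=2$, and $L$ is an irreducible module of order $3^6$ for $K/L\cong\SL{13}$.
\end{enumeratei}
\end{theorem}

\begin{proof}
We may assume $L\neq1$, so that $L'<L$. Apply Theorems~\ref{defining} and~\ref{cross} to the non-trivial Sylow subgroups of $\irr{L/L'}$. If the natural module occurs, then $K$ has an orbit of length $q^2-1$ on $\irr L$, so $\sigma=\pi(q^2-1)-\{p\}$. This is incompatible with the conclusion of Theorem~\ref{cross}. So only one module occurs and, passing to its dual, we see that $L/L'$ is as described in (b) or (c).

Suppose that $M=L'$ is not trivial. Hypothesis~\ref{H} is inherited by the quotients of $K$ by normal subgroups contained in $N$, so we may assume that $M$ is minimal normal in $K$. Then $M$ is abelian, and the degrees of $L$ divide $|L:M|$.

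Assume first that $L/M$ is as in (c), and let $\theta\in\irr L$ be non-linear. Here $\sigma=\{3\}$ and $3$ divides $\theta(1)$, so $\delta(\theta)\subseteq\{2,3\}$ by \eqref{key}. Thus $7\cdot13$ divides $|H_\theta|$, and $H_\theta=S$. Now $e(\theta)=1$ and Lemma~\ref{delta}(b) gives $7\in\delta(\theta)$, a contradiction.

So $A=L/M$ is the natural module, and $\sigma=\pi(q^2-1)-\{p\}$. It is enough to find a non-linear $\theta\in\irr L$ fixed by a conjugate of $T$. Indeed, $e(\theta)$ is then odd, because $I_K(\theta)/L$ is $\SL q$ or has cyclic Sylow $2$-subgroups. Hence $\delta(\theta)$ meets $\sigma$ by Lemma~\ref{delta}(d), and this contradicts \eqref{key} since $t$ divides $\theta(1)$.

\smallskip
{\bf(i)} \emph{$M$ is a $t$-group.}

In this case $M$ is central in $L$. Let $z$ be an involution of $N$; by the Frattini argument, $K=L\,\cent Kz$. As $z$ inverts $A$, it fixes every commutator of $L$, so $\cent Lz=M$. The Glauberman correspondence \cite[Theorem~13.1]{Is} is a bijection between $\irr M$ and the set of $z$-invariant characters in $\irr L$, and it commutes with the action of $\cent Kz$. A Sylow $t$-subgroup of $\cent Kz$ fixes a non-trivial element of the $t$-group $\irr M$. So it fixes a non-principal $z$-invariant $\theta\in\irr L$. This $\theta$ is non-linear, because $z$ inverts the linear characters of $L$.

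\smallskip
{\bf(ii)} \emph{$M$ is a $t'$-group.}

Since $L$ is not abelian, $A$ acts non-trivially on $M$. By minimality, it has no non-trivial fixed points on $\widehat M=\irr M$. Hence $\widehat M$ is the direct product of the subgroups $\cent{\widehat M}{A_0}$, where $A_0$ runs over the subgroups of index $t$ in $A$. Choose such an $A_0$ together with $1\neq\mu_0\in\cent{\widehat M}{A_0}$.

The centralizer of an involution of $N/M$ is a complement for $A$ in $K/M$, and we identify it with $\SL q$. The conjugates of the line $[A,T]$ cover $A$, so we may assume $[A,T]\not\leq A_0$. If $1\neq u\in T$ normalized $A_0$, it would centralize $A/A_0$, giving $[A,T]=[A,u]\leq A_0$. So the characters $\mu_0^u$, for $u\in T$, lie in distinct direct factors of $\widehat M$, and
\[\mu=\prod_{u\in T}\mu_0^u\]
is non-principal and $T$-invariant. By \cite[Corollary~8.16]{Is}, $\mu$ has a unique extension to $I_L(\mu)$ of order prime to $t$. Inducing it to $L$, we get a $T$-invariant $\theta\in\irr L$. This $\theta$ is non-linear, because its kernel does not contain $M=L'$.
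\end{proof}

\section{A proof of the main result}

In the next two lemmas, $G$ is a group with solvable radical $R$ and solvable residual $K$, and $G/R$ is almost simple with socle $S$. This socle is $KR/R$. Setting $N=K\cap R$, we have $K/N\cong S$ and $KR/N=K/N\times R/N$, with $R/N\cong KR/K$.

\begin{lemma}\label{edges}
In $\Delta(G)$, each odd prime divisor of $|G:KR|$ is adjacent to all other primes in $\pi(q^2-1)$, and each prime in $\V{G/K}$ is adjacent to all other primes in $\pi(G/R)$.
\end{lemma}

\begin{proof}
Let $d$ be the odd part of $|G:KR|$, and let $\phi\in\irr{R/N}$. By Lemma~\ref{field}, the irreducible characters of $G$ lying over $\psi_\eps\times\phi$ have degree divisible by $d(q+\eps)\phi(1)$. This gives the first claim. A prime $r\in\V{G/K}$ divides $2d\phi(1)$ for a suitable $\phi$, so it is adjacent to all other prime divisors of $d(q^2-1)$. Finally, the Steinberg character of $K/N$ extends to $G$, so $qr$ divides a degree of $G$ by Gallagher's theorem.
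\end{proof}

\begin{lemma}\label{graph}
Let $p\neq t$ be a prime. Assume that $t\nmid|G:KR|$, that $\V{G/K}\subseteq\{p\}$, and that $K$ has a normal subgroup $L$ satisfying {\rm(a)}, {\rm(b)} or {\rm(c)} of Theorem~\ref{residual}. Then $\V G=\pi(G/R)\cup\V{G/K}$. In cases {\rm(a)} and {\rm(b)}, the set of neighbours of $t$ in $\Delta(G)$ is $\V{G/K}$. In case {\rm(c)}, $\Delta(G)$ consists of the triangle on $\{2,7,13\}$ and the edge $\{2,3\}$.
\end{lemma}

\begin{proof}
Put $v=t$ in cases (a) and (b), and $v=3$ in case (c). Then $L=\oh vK$ is normal in $G$, and $|N/L|\leq2$. By the three subgroups lemma, $KR/L$ is a central product of $K/L$ and $R/L$. By the It\^o--Michler theorem, $\V{R/L}\subseteq\V{G/K}\cup\{2\}$.

If $L\neq1$, then $K/L$ is transitive on $\irr L-\{1\}$, and the stabilizers are $v$-groups. This is clear in case (b). In case (c), the central involution inverts $\irr L$, an element of order $7$ acts irreducibly since $3$ has order $6$ modulo $7$, and $T$ has no non-trivial fixed points by Lemma~\ref{eigen}. So the stabilizers have order dividing $3$, and the claim follows from $|\SL{13}|=3(3^6-1)$. In both cases the centralizer of an involution of $N$ is a complement for $L$ in $G$, so every $\lambda\in\irr L$ extends to $I_G(\lambda)$.

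Let $r$ be either $v$ or a prime outside $\pi(G/R)\cup\V{G/K}$. Then $r\nmid|G:KR|$, and both $G/K$ and $R/L$ have an abelian normal Sylow $r$-subgroup. It follows that the Sylow $r$-subgroups of $G/L$ are abelian. Suppose that $r$ divides the degree of some $\chi\in\irr G$.

Assume that $\chi$ lies over a non-principal $\lambda\in\irr L$, and let $I=I_G(\lambda)$. Then $I/L$ has a normal Sylow $r$-subgroup. For $r\neq v$ this already holds in $G/L$; for $r=v$ it holds because $I/L$ is an extension of a $v$-group by $G/K$. So $r\notin\V{I/L}$. By Gallagher's theorem, $\chi(1)$ is the product of $|L|-1$ and a degree of $I/L$. As $|L|-1$ divides $|\SL q|$ and is prime to $v$, we get $r\nmid\chi(1)$, a contradiction.

Hence $L$ lies in the kernel of $\chi$. Thus $\chi(1)=\alpha(1)\beta(1)f$, where $\alpha\in\irr{K/L}$ and $\beta\in\irr{R/L}$ lie under $\chi$, and $f$ divides $|G:KR|$. So $r$ divides $\alpha(1)$. In particular $r=v$, which proves the claim on $\V G$.

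In cases (a) and (b), $\alpha$ must be the Steinberg character. By Gallagher's theorem, the degrees of $G$ divisible by $t$ are therefore exactly the numbers $qn$ with $n\in\cd{G/K}$. In case (c) we have $\alpha(1)\in\{6,12\}$, while $\beta(1)f$ is a power of $2$. So $3$ has no odd neighbour. Since $6$ and $3^6-1=2^3\cdot7\cdot13$ are degrees of $K$, the graph is as stated.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Assume that $\Delta(G)$ is connected with cut-vertex $p$. By Proposition~\ref{reduction}, $G/R$ is almost simple with socle $S$, and $\pi(S)$ meets at least two components of $\Delta(G)-p$. Hence $K$ satisfies Hypothesis~\ref{H}, and Theorem~\ref{residual} gives $p\neq t$ and the structure of $K$. If $L\neq1$, it is characteristic and minimal normal in $K$, so it is minimal normal in $G$.

No vertex different from $p$ can be adjacent to all other primes in $\pi(S)$. By Lemma~\ref{edges}, it follows that $t\nmid|G:KR|$ and $\V{G/K}\subseteq\{p\}$. So Lemma~\ref{graph} applies. In cases (a) and (b) the vertex $t$ has a neighbour, as $\Delta(G)$ is connected, and therefore $\V{G/K}=\{p\}$. In case (c), $p=2$ lies in $\pi(G/R)$. In every case we get $\V G=\pi(G/R)\cup\{p\}$.

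Conversely, assume the conditions in the statement. In cases (a) and (b), $p$ is adjacent to every other vertex by Lemma~\ref{edges}, and it is the only neighbour of $t$ by Lemma~\ref{graph}. In case (c), Lemma~\ref{graph} shows that $p=2$ is adjacent to every other vertex and is the only neighbour of $3$, while $t=13$ is also adjacent to $7$. As there are at least three vertices, $\Delta(G)$ is connected with cut-vertex $p$. Deleting any other vertex leaves a graph that is connected through $p$, so there is no other cut-vertex.
\end{proof}

We end with a comment on the disconnected case.

\begin{rem}
It is pointed out in \cite{DPS2} that the groups in cases (a) and (b) closely resemble those found by Lewis and White. The proof above accounts for this, because none of the auxiliary results requires $p$ to be a vertex. Let $G$ have a composition factor $S$, and choose a prime $p$ not dividing $|G|$. If $\Delta(G)$ is disconnected, the same argument shows that $G/R$ is almost simple with socle $S$, that $t\nmid|G:KR|$, that $K$ is as in (a) or (b) of Theorem~\ref{residual}, and that $\V{G/K}$ is empty, so $G/K$ is abelian. Conversely, these conditions make $t$ an isolated vertex, by Lemma~\ref{graph}. We thus recover \cite[Theorem~6.3]{LW} for odd $q>5$.
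\end{rem}

\end{document}
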